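\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rank}{rank}

\title{Entrywise $\ell_1$-Low Rank Approximation from Two Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Woodruff, and Zhong (STOC 2017) proved that for every $n\times d$ matrix $A$ one can
find, in $O(\nnz(A))+(n+d)\poly(k)$ time, a rank-$k$ matrix whose entrywise $\ell_1$ distance
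from $A$ is within a factor $\poly(k)\log d$ of the smallest possible.

We give a short, self-contained proof of this theorem. The algorithm draws a $k\times n$ matrix
$S$ and a $d\times k$ matrix $T$, without looking at $A$, and outputs
$$\wh A = AT\,(SAT)^\dagger SA.$$
The analysis consists of one matrix identity and two elementary estimates for the random
matrices. It needs no bicriteria solution, $\ell_1$-regression, Lewis weights, well-conditioned
bases, or nets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sketching is a standard route to fast low rank approximation: one multiplies the input by a
random matrix and does the remaining work on the much smaller product. When the error is measured
in Frobenius norm, this leads to algorithms whose leading cost is $\nnz(A)$, the number of
non-zero entries of the input \cite{cw13,mm13,nn13}. For data with outliers one often prefers the
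entrywise norm $\|M\|_1=\sum_{i,j}|M_{i,j}|$.

The resulting problem is the following. For $A\in\R^{n\times d}$ and an integer $k\ge1$, put
$$\OPT=\min_{\rank(A')\le k}\|A-A'\|_1 .$$
An \emph{$\alpha$-approximation} is a pair $U\in\R^{n\times k}$, $V\in\R^{k\times d}$ with
$\|A-UV\|_1\le\alpha\cdot\OPT$. Finding an exact solution is NP-hard \cite{gv18}. The main theorem
of Song, Woodruff, and Zhong \cite[Theorems 1.2 and C.6]{swz17} says that a
$\poly(k)\log d$-approximation can be found, with probability $9/10$, in
$O(\nnz(A))+(n+d)\poly(k)$ time.

Their proof has two stages. The first builds a good approximation $B$ of rank
$\widetilde O(k^5)$. It uses the sparse Cauchy embedding of \cite{mm13}, Lewis weight sampling
\cite{cp15}, and one $\ell_1$-regression for each row of $A$. The second stage brings the rank of
$B$ down to $k$. It uses four dense Cauchy sketches, analyzed through well-conditioned bases and
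nets, and the solution of a rank-constrained Frobenius norm problem \cite{ft07}. They also
analyze an algorithm that omits the first stage and sketches $A$ directly, for which they obtain
the weaker ratio $\poly(k)\log n\log^2 d$ \cite[Theorem C.3]{swz17}.

Another line of work selects columns of $A$ over many rounds of regression
\cite{cgklpw17,mw21,wy23}. These algorithms also begin with a solution of rank larger than $k$.
By this route Mahankali and Woodruff \cite{mw21} obtain rank $k$ and the better ratio $\poly(k)$,
but in $\poly(nd)$ time. We know of no earlier proof of the input sparsity theorem that avoids the
two stages.

\subsection{Our Results}

We prove the theorem of \cite{swz17} in full, using a single stage. Our algorithm runs in
$O(\nnz(A)+(n+d)k^3)$ time, and with probability $9/10$ its approximation ratio is
$O(k^7\log(2k)\log(2\min(n,d)))$. We have not optimized the powers of $k$. The proof uses only
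basic linear algebra and probability; all citations are for attribution. The hardness results and
the other algorithms of \cite{swz17} are outside the scope of this paper.

\begin{remark}
The algorithm sees $A$ only through the linear sketches $SA$ and $AT$. It can therefore be run in
one pass over a stream of additive updates, storing $O((n+d)k+k^3)$ real numbers, including the
descriptions of $S$ and $T$. The ratio given for such streams in \cite{swz17} is
$\poly(k,\log n,\log d)$. Unlike that paper, we do not try to reduce the amount of randomness.
\end{remark}

\subsection{Technical Overview}

{\bf Sketches with Exactly $k$ Rows:}
As in \cite{swz17}, we ask two things of a sketch. It should not shrink any vector of a fixed
$k$-dimensional subspace by much (\emph{no contraction}), and it should not enlarge one fixed
matrix by much (\emph{no dilation}). Since we may lose $\poly(k)$ factors, $k$ rows are enough for
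both. Then $AT(SAT)^\dagger SA$ has rank at most $k$ automatically, and no rank reduction is
needed.

This formula is due to Clarkson and Woodruff \cite{cw09} in the Frobenius norm setting, and it is
now called the generalized Nystr\"om approximation. Nakatsukasa \cite{n20} studies it as a
two-sided oblique projection. Cama\~no, Epperly, Meyer, and Tropp \cite{cemt25} show that, in
Frobenius norm, it needs only a lower bound on subspaces and an upper bound on average.

\medskip\noindent
{\bf Paying for One Logarithm:}
Write $A=A^*+E$ with $A^*$ optimal. No contraction provides matrices $L$ and $V$, each of which
enlarges $\ell_1$-norms by at most $\poly(k)$, such that
$$A-\wh A=(I-LS)\,E\,(I-TV).$$
The error is thus controlled by the four matrices $E$, $SE$, $ET$, and $SET$. A sketch can enlarge
a matrix by a factor logarithmic in the \emph{smaller} of its two dimensions. So $SE$ and $ET$
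each cost $\log d$. The last term might seem to cost $\log^2 d$, but $ET$ has only $k$ columns,
and applying $S$ to it costs only a further $\poly(k)$. This observation is what lets us drop the
first stage of \cite{swz17}.

\medskip\noindent
{\bf No Contraction without Nets:}
Our sketch divides coordinate $i$ by a uniform random number $u_i\in(0,1]$, hashes the coordinates
into $O(k^2)$ buckets, and multiplies by a Gaussian matrix with $k$ rows. Following a heavy-tailed
rescaling by an $\ell_2$ embedding is an idea of Woodruff and Zhang \cite{wz13}, who build on
\cite{mm13} and use exponential $u_i$. Uniform $u_i$ appear in priority and precision sampling
\cite{dlt07,ako11}.

The proof of no contraction in \cite{wz13} uses a well-conditioned basis and a net. We replace it
with a count. For each $i$, the other random numbers determine a bound $\sigma_i\in[0,1]$ on
coordinate $i$, and $u_i\le\sigma_i$ can hold for at most $2k$ indices. Hence
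$\E\sum_i\sigma_i\le2k$. This is a leave-one-out argument in the style of G\"artner and Welzl
\cite{gw01} and Cohen et al.\ \cite{clmmps15}, although we have not seen it used for this purpose.

\subsection{A Theorem Statement, an Algorithm, and a Roadmap}

\begin{algorithm}[h]
\caption{Two-Sketch Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{L1TwoSketch}{$A,n,d,k$} \Comment{Theorem~\ref{thm:main}}
\State Draw independent sketches $S\in\R^{k\times n}$ and $T^\top\in\R^{k\times d}$.
       \Comment{Definition~\ref{def:sketch}}
\State Compute $SA$, $AT$, and $SAT$.
\State \Return $U=AT$ and $V=(SAT)^\dagger SA$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} runs in $O(\nnz(A))+(n+d)\poly(k)$ time, and with probability at least
$9/10$ its output is a $\poly(k)\log d$-approximation.
\end{theorem}

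\paragraph{Road map}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} defines the sketch and proves
two standard $\ell_2$ facts. Section~\ref{sec:alg} deduces the theorem from the contraction and
dilation bounds, which are proved in Section~\ref{sec:bounds}.

\appendix

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, and $e_j$ for the $j$-th standard basis vector. A matrix $M$ has
rows $M^i$, columns $M_j$, Frobenius norm $\|M\|_F$, and Moore--Penrose pseudoinverse $M^\dagger$.
We use that $MM^\dagger$ is the orthogonal projection onto the column span of $M$, and that
$(M^\top)^\dagger=(M^\dagger)^\top$. As in \cite{swz17}, an arithmetic operation on real numbers,
or a draw from a standard distribution, takes unit time.

\section{Preliminaries}\label{sec:prelim}

\subsection{The sketch}

\begin{definition}[Sketch]\label{def:sketch}
Let $m=800k^2$. A $k\times n$ \emph{sketch} is a product $S=GHD$, where:
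\begin{itemize}
\item $D=\operatorname{diag}(1/u_1,\dots,1/u_n)$, with each $u_i$ uniform in $(0,1]$;
\item $H\in\R^{m\times n}$ has $i$-th column $\xi_ie_{h(i)}$, with $\xi_i$ uniform in $\{-1,1\}$
and $h(i)$ uniform in $[m]$;
\item $G\in\R^{k\times m}$ has standard Gaussian entries.
\end{itemize}
All of these random variables are independent.
\end{definition}

\subsection{Hashing and Gaussian matrices}

The matrix $H$ is the CountSketch matrix, introduced as a subspace embedding in \cite{cw13}. The
next proof is that of \cite{mm13,nn13}.

\begin{lemma}\label{lem:hash}
Fix a subspace $F\subseteq\R^n$ of dimension at most $k$. With probability at least $.99$, every
$z\in F$ satisfies $\|z\|_2\le2\|Hz\|_2$.
\end{lemma}

\begin{proof}
Let the columns of $Q$ be an orthonormal basis of $F$, so that $\sum_i\|Q^i\|_2^2\le k$. Put
$$W=Q^\top H^\top HQ-I
 =\sum_{i<j}\xi_i\xi_j\,\mathbf 1[h(i)=h(j)]\,\bigl((Q^i)^\top Q^j+(Q^j)^\top Q^i\bigr).$$
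The products $\xi_i\xi_j$ with $i<j$ are orthonormal random variables, independent of $h$. Hence
$$\E\|W\|_F^2\le\frac4m\sum_{i<j}\|Q^i\|_2^2\,\|Q^j\|_2^2\le\frac{2k^2}{m}=\frac1{400}.$$
By Markov's inequality, $\|W\|_F\le1/2$ with probability at least $.99$. In that case
$\|HQx\|_2^2\ge\|x\|_2^2/2=\|Qx\|_2^2/2$ for all $x$.
\end{proof}

For $G$ we use the familiar argument about the distance from one column to the span of the
others; see, e.g., \cite{sst06}.

\begin{lemma}\label{lem:gauss}
Fix a subspace $F\subseteq\R^m$ of dimension at most $k$. With probability at least $.99$, every
$z\in F$ satisfies $\|z\|_2\le100k^{3/2}\|Gz\|_2$.
\end{lemma}

\begin{proof}
Let the $r\le k$ columns of $Q$ be an orthonormal basis of $F$. The columns $g_1,\dots,g_r$ of
$GQ$ are independent standard Gaussian vectors in $\R^k$. For each $l$, choose a unit vector
$\nu_l$ that is orthogonal to the other $r-1$ columns and depends only on them. Then
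$\nu_l^\top g_l$ is a standard Gaussian, whose density is below $1/2$. By a union bound, with
probability at least $.99$ we have $|\nu_l^\top g_l|\ge1/(100k)$ for all $l$. In that case, for
all $x$,
$$\|GQx\|_2\ge\max_l|\nu_l^\top GQx|\ge\frac{\|x\|_\infty}{100k}\ge\frac{\|Qx\|_2}{100k^{3/2}}.
\qedhere$$
\end{proof}

\section{$\ell_1$-Low Rank Approximation}\label{sec:alg}

This section proves the main theorem from three lemmas of Section~\ref{sec:bounds}. Our
contraction and dilation factors are
\begin{equation}\label{eq:params}
\kappa=4\cdot10^4\,k^{5/2}\qquad\text{and}\qquad\beta(q)=400k\,(200+\ln q).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$, $k\ge1$, and $q=\min(n,d)$. Algorithm~\ref{alg:main} runs in
$O(\nnz(A)+(n+d)k^3)$ time and returns $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$. With
probability at least $9/10$,
$$\|A-UV\|_1\le O\bigl(k^7\log(2k)\log(2q)\bigr)\cdot\OPT .$$
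\end{theorem}

\begin{proof}
{\bf Correctness.} Write $A=A^*+E$, where $\rank(A^*)\le k$ and $\|E\|_1=\OPT$. Consider five
events:
\begin{enumerate}
\item[(I)] $\|y\|_1\le\kappa\|Sy\|_2$ for all $y$ in the column span of $A^*$;
\item[(II)] $\|y\|_1\le\kappa\|T^\top y\|_2$ for all $y$ in the column span of $(SA)^\top$;
\item[(III)] $\|SE\|_1\le\beta(q)\|E\|_1$;
\item[(IV)] $\|ET\|_1\le\beta(q)\|E\|_1$;
\item[(V)] $\|SET\|_1\le\beta(k)\|ET\|_1$.
\end{enumerate}
By Lemma~\ref{lem:contraction}, each of (I) and (II) fails with probability at most $.03$. For
(II) we condition on $S$ and use that $SA$ has $k$ rows. By Lemma~\ref{lem:dilation}, each of
(III), (IV), and (V) fails with probability at most $.01$. For (IV) we apply the lemma to $T^\top$
and $E^\top$. For (V) we condition on $T$ and use that $ET$ has $k$ columns. So all five events
hold with probability at least $.91$, and we assume that they do.

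Let $L=A^*(SA^*)^\dagger$, and recall that $V=(SAT)^\dagger SA$. Apply Lemma~\ref{lem:lift} to the
pair $(S,A^*)$, and then to the pair $(T^\top,(SA)^\top)$. After transposing the second
conclusion, we have
\begin{align}
LSA^*&=A^*, & \|LM\|_1&\le\kappa\|M\|_1\quad\text{for all $M$ with $k$ rows},\label{eq:left}\\
SATV&=SA, & \|MV\|_1&\le\kappa\|M\|_1\quad\text{for all $M$ with $k$ columns}.\label{eq:right}
\end{align}
Since $U=AT$,
\begin{align*}
A-UV&=A(I-TV)\\
&=(I-LS)\,A\,(I-TV) &&\text{by } SA(I-TV)=0\\
&=(I-LS)\,E\,(I-TV) &&\text{by } (I-LS)A^*=0.
\end{align*}
Expanding the product,
\begin{align*}
\|A-UV\|_1&\le\|E\|_1+\|LSE\|_1+\|ETV\|_1+\|LSETV\|_1\\
&\le\|E\|_1+\kappa\|SE\|_1+\kappa\|ET\|_1+\kappa^2\|SET\|_1
   &&\text{by \eqref{eq:left} and \eqref{eq:right}}\\
&\le\bigl(1+2\kappa\beta(q)+\kappa^2\beta(k)\beta(q)\bigr)\OPT
   &&\text{by (III), (IV), and (V).}
\end{align*}
Substituting \eqref{eq:params} gives the stated ratio.

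\medskip\noindent
{\bf Running time.} Drawing the two sketches takes $O(n+d+k^3)$ time. The matrix $HD$ has one
non-zero entry per column, so $HDA$ takes $O(\nnz(A)+md)$ time, and multiplying it by $G$ takes
$O(kmd)=O(dk^3)$ time. In the same way, $AT$ takes $O(\nnz(A)+nk^3)$ time. Each row of $T$ is a
rescaled column of its Gaussian factor, so $T$ can be written down in $O(dk)$ time. The
$k\times k$ matrix $(SA)T$, its pseudoinverse, and $V$ then take $O(dk^2+k^3)$ time.
\end{proof}

\section{Contraction and Dilation Bounds}\label{sec:bounds}

Section~\ref{sec:properties} shows that a matrix with no contraction on a subspace has a bounded
left inverse there. Sections~\ref{sec:dilation} and~\ref{sec:contraction} prove the two estimates
for the sketch.

\subsection{Properties}\label{sec:properties}

\begin{lemma}\label{lem:lift}
Let $S\in\R^{k\times n}$, and let $B$ be a matrix with $n$ rows. Suppose that
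$\|y\|_1\le\kappa\|Sy\|_2$ for all $y$ in the column span of $B$. Then $L=B(SB)^\dagger$ satisfies
$LSB=B$, and $\|LM\|_1\le\kappa\|M\|_1$ for every matrix $M$ with $k$ rows.
\end{lemma}

\begin{proof}
The matrix $SL=SB(SB)^\dagger$ is the orthogonal projection onto the column span of $SB$, so
$S(LSB-B)=0$. The columns of $LSB-B$ lie in the column span of $B$, on which $S$ is injective.
Thus $LSB=B$. For $z\in\R^k$, the vector $Lz$ lies in the same span, so
$$\|Lz\|_1\le\kappa\|SLz\|_2\le\kappa\|z\|_2\le\kappa\|z\|_1 .$$
Summing over the columns $z$ of $M$ finishes the proof.
\end{proof}

\subsection{The sketch, no dilation}\label{sec:dilation}

We prove a tail bound for one vector and then truncate. An analogous tail bound for exponential
rescaling appears in \cite{wz13}. Truncation is used in the same way in \cite{i06,swz17}, and it
is the classical method for adding weak-$L^1$ random variables \cite{sw69}.

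\begin{lemma}\label{lem:dilation}
Fix $M\in\R^{n\times d}$, and let $q=\min(n,d)$. With probability at least $.99$, a $k\times n$
sketch $S$ satisfies $\|SM\|_1\le\beta(q)\|M\|_1$.
\end{lemma}

\begin{proof}
First fix $y\in\R^n$. For fixed vectors $z$ and $w$ we have $\E\|Hz\|_2^2=\|z\|_2^2$ and
$\E\|Gw\|_2^2=k\|w\|_2^2$. Since $Sy$ has $k$ coordinates,
$$\E\bigl[\|Sy\|_1^2\mid D\bigr]\le k\,\E\bigl[\|Sy\|_2^2\mid D\bigr]=k^2\sum_i y_i^2/u_i^2.$$
Markov's inequality, applied conditionally on $D$, gives for every $t>0$
\begin{equation}\label{eq:tail}
\Pr[\|Sy\|_1>t]\le\E\min\Bigl(1,\sum_i\frac{k^2y_i^2}{t^2u_i^2}\Bigr)
\le\sum_i\int_0^\infty\min\Bigl(1,\frac{k^2y_i^2}{t^2u^2}\Bigr)du=\frac{2k\|y\|_1}{t}.
\end{equation}

Now assume $M\ne0$. Write $M=\sum_{j=1}^q y^{(j)}(z^{(j)})^\top$, where $\|z^{(j)}\|_1=1$ and
$\sum_j\|y^{(j)}\|_1=\|M\|_1$. If $q=d$, do this column by column, with $z^{(j)}=e_j$. Otherwise
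do it row by row, with $y^{(j)}=\|M^j\|_1e_j$. Then $\|SM\|_1\le\sum_jX_j$, where
$X_j=\|Sy^{(j)}\|_1$.

Let $a=2k\|M\|_1$ and $b=200a$. By \eqref{eq:tail}, $\sum_j\Pr[X_j>t]\le\min(q,a/t)$. In
particular, the probability that some $X_j$ exceeds $b$ is at most $1/200$. Also,
$$\E\sum_j\min(X_j,b)=\int_0^b\sum_j\Pr[X_j>t]\,dt
\le\int_0^{b/q}q\,dt+\int_{b/q}^b\frac at\,dt=b+a\ln q .$$
By Markov's inequality and a union bound, with probability at least $.99$ we have
$\sum_jX_j\le200(b+a\ln q)=\beta(q)\|M\|_1$.
\end{proof}

\subsection{The sketch, no contraction}\label{sec:contraction}

The rescaling $D$ takes us from $\ell_1$ to $\ell_2$, and Section~\ref{sec:prelim} does the rest.

\begin{lemma}\label{lem:rescale}
Fix a subspace $F\subseteq\R^n$ of dimension at most $k$. With probability at least $.99$, every
$y\in F$ satisfies $\|y\|_1\le200k\|Dy\|_2$.
\end{lemma}

\begin{proof}
For $i\in[n]$, define
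$$\sigma_i=\max\Bigl\{|y_i|\ :\ y\in F,\ \ |y_i|\le1,\ \ \sum_{j\ne i}(y_j/u_j)^2\le1\Bigr\}.$$
Then $\sigma_i\in[0,1]$, and $\sigma_i$ does not depend on $u_i$. If $y\in F$ and
$\|Dy\|_2\le1$, then $|y_i|\le u_i\le1$ for every $i$, so $y$ is feasible in all $n$ of these
maxima. By homogeneity,
\begin{equation}\label{eq:sigma}
\|y\|_1\le\Bigl(\sum_i\sigma_i\Bigr)\|Dy\|_2\qquad\text{for all }y\in F.
\end{equation}

We claim that, for every outcome, at most $2k$ indices satisfy $u_i\le\sigma_i$. Let the columns
of $Q$ be an orthonormal basis of the subspace $DF$. Suppose $u_i\le\sigma_i$. Multiplying a
maximizer by $\pm u_i/\sigma_i$ gives $y\in F$ with $(Dy)_i=1$ and $\|Dy\|_2^2\le2$. Write
$Dy=Qx$, so that $\|x\|_2^2\le2$. Then $1=Q^ix\le\sqrt2\,\|Q^i\|_2$, that is,
$\|Q^i\|_2^2\ge1/2$. The claim follows because $\sum_i\|Q^i\|_2^2\le k$.

Since $u_i$ is uniform in $(0,1]$ and independent of $\sigma_i$,
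$$\E\sum_i\sigma_i=\sum_i\Pr[u_i\le\sigma_i]=\E\,\bigl|\{i:u_i\le\sigma_i\}\bigr|\le2k .$$
By Markov's inequality, $\sum_i\sigma_i\le200k$ with probability at least $.99$. Now apply
\eqref{eq:sigma}.
\end{proof}

\begin{lemma}\label{lem:contraction}
Fix a subspace $F\subseteq\R^n$ of dimension at most $k$. With probability at least $.97$, a
$k\times n$ sketch $S$ satisfies $\|y\|_1\le\kappa\|Sy\|_2$ for all $y\in F$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rescale} to $F$. Conditionally on $D$, apply Lemma~\ref{lem:hash} to $DF$.
Conditionally on $D$ and $H$, apply Lemma~\ref{lem:gauss} to $HDF$. With probability at least
$.97$ all three conclusions hold, and then every $y\in F$ satisfies
$$\|y\|_1\le200k\|Dy\|_2\le400k\|HDy\|_2\le4\cdot10^4k^{5/2}\|GHDy\|_2 .\qedhere$$
\end{proof}

\end{document}
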